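\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FC}{\mathsf{FC}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\EXPT}{\mathsf{EXPTIME}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ar}{\mathit{ar}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\name}{\mathit{name}}
\newcommand{\lw}{\mathit{left}}
\newcommand{\bef}{\mathit{before}}
\newcommand{\aft}{\mathit{after}}
\newcommand{\inn}{\mathit{in}}
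\newcommand{\out}{\mathit{out}}
\newcommand{\xml}{\mathit{xml}}
\newcommand{\red}{\mathit{red}}
\newcommand{\Lsub}{L_{\mathrm{sub}}}
\newcommand{\Lpair}{L_{\mathrm{pair}}}
\newcommand{\ctx}[2]{\langle #1,#2\rangle}
\newcommand{\go}[2]{\xrightarrow{#1,\,#2}}

\begin{document}

\title{A Decision Procedure for Deterministic Top-Down Tree Automata
with Regular Frontier Check}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm is given that decides whether a regular tree language is
accepted by a deterministic top-down automaton with regular frontier
check, a model introduced by Jurvanen, Potthoff and Thomas in 1993. If
the answer is positive, such an automaton can be computed, with a
frontier check of minimal size. The problem is $\PT$-complete for
languages given by deterministic bottom-up automata and
$\EXPT$-complete for nondeterministic ones. Two related problems are
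also solved. (i) It is decidable whether a regular set of XML documents
can be validated by a finite automaton that reads the tags together
with regular information about their ancestors. Without this
information, the problem is known to be undecidable. (ii) It is
undecidable whether two regular tree languages can be separated by an
automaton with regular frontier check.
\end{abstract}

\section{Introduction}

Finite tree automata \cite{GS84,TATA} are a standard tool for describing
sets of terms and of structured documents. Among them,
\emph{deterministic top-down} automata are especially easy to run, since
the state of a node depends only on the path that leads to it. The same
principle governs the typing of documents in several schema languages
\cite{MNS08}. These automata are weak, however, because they test each
leaf separately: they cannot even accept the set $\{f(a,b),f(b,a)\}$.

Jurvanen, Potthoff and Thomas \cite{JPT93} kept the deterministic
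top-down run and strengthened the acceptance condition. In their model,
the states reached at the leaves are read from left to right, and the
resulting word must belong to a given regular language. This is called a
\emph{regular frontier check}. The class $\FC$ obtained in this way is
closed under Boolean operations and contains all deterministic top-down
languages, but not all regular tree languages. The model is discussed
further in the survey \cite{MNS08}.

The basic question about such a class is its \emph{membership problem}:
given a regular tree language, does it belong to the class? For
deterministic top-down languages, a procedure follows from their
characterization as the path-closed regular languages
\cite{Vir80,GS84}. Leupold and Maneth \cite{LM21} gave quadratic
algorithms for this class and for its finite unions. The Boolean closure
of the class was studied by Jurvanen \cite{Jur92}, and L\"oding and
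Thomas \cite{LT24} decided membership for Boolean combinations of a given
number of automata. For the larger class $\FC$, the problem has to our
knowledge been open since the model was introduced.

A closely related question has recently received a negative answer. A
set of XML documents is \emph{streamable} if a finite word automaton
recognizes it among the well-formed sequences of tags \cite{SV02,SS07}.
Streamability is decidable when closing tags carry no label
\cite{BLS06}, but Bednarczyk \cite{Bed26} proved it undecidable when they
do. A frontier check is also a finite automaton that scans a tree from
left to right, and it is told more about the ancestors of the current
node than a closing tag reveals. One could therefore expect membership
in $\FC$ to be undecidable as well.

In this paper we prove that it is decidable. We split a tree along a
path, and ask how much has to be remembered about the subtrees on the
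left of the path when the path itself is known. For a language in $\FC$,
this amount is bounded independently of the path. The main step is the
converse. The possible memory contents can be numbered, separately for
each path, so that the effect of a leaf on the numbers is a
\emph{regular} function of the path to that leaf. A top-down automaton
computes this function, and the frontier check applies it. We obtain the
following results.

\begin{enumerate}
\item We characterize $\FC$ by the finiteness of an index, in the style
of the Myhill--Nerode theorem (Theorem~\ref{theo:char}). The index also
gives the least number of states of a frontier check, and an automaton
attaining this number can be computed.
\item We show that the index is infinite exactly when a bottom-up
automaton for the language contains a simple pattern. As a consequence,
membership in $\FC$ is $\PT$-complete for deterministic bottom-up
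automata and $\EXPT$-complete for nondeterministic ones
(Theorem~\ref{theo:main}).
\item We prove that streamability becomes decidable if the tags may be
decorated with regular information about their ancestors
(Theorem~\ref{theo:xml}). More generally, we determine how much memory a
validator needs when it can read the stack of the parser
(Corollary~\ref{cor:memory}).
\item We show that the separation problem for $\FC$ is undecidable
(Theorem~\ref{theo:sep}).
\end{enumerate}

Some of our tools come from the study of relations on words. Carton,
Choffrut and Grigorieff \cite{CCG06} decide whether a synchronous
relation is a finite union of products of regular languages, by testing
whether a regular equivalence has finitely many least representatives.
Forbidden patterns for that problem appear in \cite{BHLLN19,BG23}. In our
setting there is one equivalence for each path. Each has finitely many
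classes, and the issue is to bound and to number these classes uniformly.
For the bound we use the ambiguity criterion of Weber and Seidl
\cite{WS91}. The proof of Theorem~\ref{theo:sep} adapts the padding
method of Kopczy\'nski \cite{Kop16} and Boja\'nczyk \cite{Boj17}.

\section{Preliminaries}

This section fixes the notation and recalls the automata that we use. We
refer to \cite{GS84,TATA} for background.

\subsection{Trees and Paths}

A \emph{ranked alphabet} $\Sigma$ is a finite set of symbols $a$, each
with an arity $\ar(a)$. The set $\Sigma_0$ of constants is assumed to be
nonempty, and $T_\Sigma$ denotes the set of finite trees over $\Sigma$.

A \emph{step} is a pair $(a,i)$ with $a\in\Sigma$ and
$1\le i\le\ar(a)$. It is a \emph{first step} if $i=1$ and a \emph{last
step} if $i=\ar(a)$. The set of steps is denoted by $\Gamma$, and a
\emph{path} is a word in $\Gamma^*$. Each node $u$ of a tree has a path
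$\pth(u)$. The path of the root is empty, and the $i$-th child of a node
$u$ labeled by $a$ has the path $\pth(u)\,(a,i)$.

\subsection{Bottom-Up Automata}

A \emph{deterministic bottom-up automaton} is a tuple
$\cA=(Q,F,(\delta_a)_{a\in\Sigma})$, where $Q$ is a finite set of states,
$F\subseteq Q$, and each $\delta_a:Q^{\ar(a)}\to Q$ is a total function.
The \emph{value} of a tree is defined by
\[
\val(a(t_1,\dots,t_k))=\delta_a(\val(t_1),\dots,\val(t_k)),
\]
and $L(\cA)=\{t\mid\val(t)\in F\}$. The languages of this form are the
\emph{regular} tree languages. As an input to an algorithm, $\cA$ is
given by the complete tables of the functions $\delta_a$.

The automaton is \emph{reduced} if every state is the value of a tree.
The other states can be deleted in polynomial time. A nondeterministic
tree automaton can be turned into a deterministic bottom-up one in
exponential time, by the subset construction.

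\subsection{Frontier Checks}

\begin{definition}
An \emph{FC-automaton} consists of a finite set $S$, an initial state
$s_0\in S$, a function $\tau:S\times\Gamma\to S$ (extended to paths as
usual), and a complete deterministic finite word automaton $\cC$ over
$S\times\Sigma_0$, called the \emph{checker}.

Let $t$ be a tree whose leaves are $u_1,\dots,u_m$ from left to right,
with labels $c_1,\dots,c_m$. Its \emph{frontier} is the word
\[
\fr(t)=\bigl(\tau(s_0,\pth(u_1)),c_1\bigr)\cdots
       \bigl(\tau(s_0,\pth(u_m)),c_m\bigr).
\]
The tree is accepted if $\cC$ accepts $\fr(t)$. We denote by $\FC$ the
class of languages accepted by FC-automata.
\end{definition}

One may instead let the automaton take one more transition at each leaf
and check a word of states. This defines the same class, since the pairs
in $S\times\Sigma_0$ can be added to the set of states.

\begin{example}\label{ex:lang}
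Let $f$ be binary, and let $\Lsub$ be the set of trees over $\{f,0,1\}$
that evaluate to $0$ when $f$ is read as subtraction modulo $3$. Then
$\Lsub\in\FC$. The top-down state is a sign, which changes at every step
$(f,2)$, and the checker adds the signed leaves modulo $3$.

Let $h$ be ternary, and let $\Lpair$ be the set of trees over $\{h,0,1\}$
that contain a subtree of the form $h(1,t,1)$. We will see that
$\Lpair\notin\FC$.
\end{example}

\subsection{Ambiguity of Word Automata}

We use the effective closure of regular word languages under Boolean
operations, concatenation, quotients, morphisms and inverse morphisms.
We also need the following result.

\begin{theorem}[Weber and Seidl \cite{WS91}]\label{theo:ws}
Let $\cN$ be a nondeterministic finite word automaton without empty
transitions, in which every state occurs in some accepting run. Let
$d(n)$ be the largest number of accepting runs on a word of length at
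most $n$.
\begin{enumerate}
\item The function $d$ is unbounded iff there are states $s\neq s'$ and
a word $v$ that labels a run from $s$ to $s$, a run from $s$ to $s'$ and
a run from $s'$ to $s'$.
\item Either $d(n)=\Theta(n^k)$ for an integer $k\ge0$, or
$d(n)=2^{\Theta(n)}$. One can decide which case holds, and compute $k$ in
the first case.
\end{enumerate}
\end{theorem}

\section{Tree Splitting}

A node splits a tree into its own subtree, the subtrees hanging on the
left of its path, and those hanging on the right. Once the path is
fixed, these three parts can be chosen independently. We describe this
situation abstractly, so that the results also apply to the unranked
trees of Section~\ref{sect:xml}.

\begin{definition}
A \emph{split system} $\cS$ consists of:
\begin{itemize}
\item a finite nonempty set $Q$ and a subset $F\subseteq Q$;
\item a finite set $\Gamma$ of steps;
\item finite sets of \emph{left letters} and of \emph{right letters},
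where each letter lies \emph{over} one step, and each step has at least
one letter of each kind over it;
\item a function $\ctx{l}{r}:Q\to Q$ for every left letter $l$ and right
letter $r$ over the same step.
\end{itemize}
A word of left (resp.\ right) letters is a \emph{left} (resp.\
\emph{right}) \emph{word}. It lies over the path formed by the steps of
its letters. If $\lambda=l_1\cdots l_m$ and $\rho=r_1\cdots r_m$ lie over
the same path, we let
\[
\ctx{\lambda}{\rho}=\ctx{l_1}{r_1}\circ\dots\circ\ctx{l_m}{r_m}.
\]
\end{definition}

\begin{definition}
Two left words $\lambda,\lambda'$ are \emph{equivalent}, written
$\lambda\sim\lambda'$, if they lie over the same path $\pi$ and
\[
\ctx{\lambda}{\rho}(q)\in F\iff\ctx{\lambda'}{\rho}(q)\in F
\]
for all right words $\rho$ over $\pi$ and all $q\in Q$. We write
$\ind(\pi)$ for the number of classes of left words over $\pi$. The
\emph{index} of $\cS$ is
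$\ind(\cS)=\sup_{\pi\in\Gamma^*}\ind(\pi)$, which may be infinite.
\end{definition}

\begin{proposition}\label{prop:append}
If $\lambda\sim\lambda'$, then $\lambda\mu\sim\lambda'\mu$ for every left
word $\mu$.
\end{proposition}
\begin{proof}
We have
$\ctx{\lambda\mu}{\rho_1\rho_2}(q)=
\ctx{\lambda}{\rho_1}(\ctx{\mu}{\rho_2}(q))$,
and the same holds for $\lambda'$.
\end{proof}

\begin{definition}
Let $\cA$ be a reduced deterministic bottom-up automaton. The split
system $\cS_\cA$ has the sets $Q$ and $F$ of $\cA$, and the steps of
$\Sigma$. Over a step $(a,i)$ with $\ar(a)=k$, its left and right letters
are the tuples
\[
l=(a,i;\,q_1,\dots,q_{i-1}),\qquad r=(a,i;\,q_{i+1},\dots,q_k),
\]
where the $q_j$ range over $Q$, and
\[
\ctx{l}{r}(q)=\delta_a(q_1,\dots,q_{i-1},q,q_{i+1},\dots,q_k).
\]
For a node $u$ of a tree, $\lw(u)$ is the left word over $\pth(u)$ that
records, at each step, the values of the subtrees on the left of this
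step.
\end{definition}

Note that $\cS_\cA$ has only one left letter over a first step, and only
one right letter over a last step.

\begin{example}\label{ex:index}
For $\Lsub$, take $Q=\mathbb{Z}/3\mathbb{Z}$. Over a fixed path,
$\ctx{\lambda}{\rho}(q)$ has the form $A(\lambda)+B(\rho)\pm q$. The class
of $\lambda$ is determined by $A(\lambda)$, and the index is $3$.

For $\Lpair$, take $Q=\{0,1,\top\}$ and $F=\{\top\}$. The trees in
$\Lpair$ have the value $\top$, the leaf $1$ has the value $1$, and all
other trees have the value $0$. A letter over $(h,2)$ amounts to one
state. If two left words in $\{0,1\}^n$ over $(h,2)^n$ differ at position
$i$, they are distinguished by $q=0$ and the right word
$0^{i-1}10^{n-i}$. Hence $\ind((h,2)^n)\ge2^n$.
\end{example}

\begin{lemma}\label{lem:lower}
If $L(\cA)$ is accepted by an FC-automaton whose checker has $b$ states,
then $\ind(\cS_\cA)\le b$.
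\end{lemma}
\begin{proof}
For each $q\in Q$, choose a tree $t_q$ of value $q$. Fix a path $\pi$.
Given a left word $\lambda$ and a right word $\rho$ over $\pi$, and a
state $q$, build a tree $t(\lambda,\rho,q)$ as follows. Put $t_q$ at the
end of the path $\pi$, and put a copy of $t_p$ at each side position for
which $\lambda$ or $\rho$ prescribes the state $p$. The value of this
tree is $\ctx{\lambda}{\rho}(q)$.

The letter that a leaf contributes to the frontier depends only on its
label and its own path. Therefore
\[
\fr(t(\lambda,\rho,q))=w(\lambda)\,w'(\rho,q),
\]
where the word $w(\lambda)$ comes from the subtrees on the left of $\pi$
and depends only on $\lambda$, while $w'(\rho,q)$ depends only on $\rho$
and $q$. If the checker reaches the same state on $w(\lambda)$ and on
$w(\lambda')$, it follows that $\lambda\sim\lambda'$. Thus
$\ind(\pi)\le b$.
\end{proof}

\section{Leaders and Names}

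To prove the converse of Lemma~\ref{lem:lower}, we need names for the
classes that a finite automaton can work with. Throughout this section,
$\cS$ is an arbitrary split system. We fix a linear order on its left
letters and compare words of equal length lexicographically.

\begin{definition}
A \emph{leader} is a left word that is the least element of its class. If
$\lambda$ lies over $\pi$ and is equivalent to the $j$-th smallest leader
over $\pi$, we let $\name(\lambda)=j$. We write $N_j$ for the set of all
left words with the name $j$.
\end{definition}

The names used over $\pi$ are $1,\dots,\ind(\pi)$, and two left words
over $\pi$ are equivalent iff they have the same name. The empty word has
the name $1$.

\begin{lemma}\label{lem:names}
The set of leaders is effectively regular, and so is $N_j$ for every
$j\ge1$.
\end{lemma}
\begin{proof}
We view a tuple of words of equal length as one word over a product
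alphabet, and call a set of such tuples regular if this encoding is. By
closure under Boolean operations and projections, every set that is
defined from regular ones by Boolean connectives and quantifiers over
words of the same length is effectively regular.

Consider the triples $(\lambda,\lambda',\rho)$ over a common path such
that, for some $q$, exactly one of $\ctx{\lambda}{\rho}(q)$ and
$\ctx{\lambda'}{\rho}(q)$ is in $F$. They form a regular set, because an
automaton can compute the two functions $\ctx{\lambda}{\rho}$ and
$\ctx{\lambda'}{\rho}$ letter by letter. By quantifying over $\rho$, we
see that $\sim$ is regular. The lexicographic order is regular as well.

A word $\lambda$ is a leader iff there is no $\lambda'<\lambda$ with
$\lambda'\sim\lambda$. It belongs to $N_j$ iff there are leaders
$\lambda_1<\dots<\lambda_j$ over its path such that
$\lambda\sim\lambda_j$ and every leader $\lambda'\le\lambda_j$ over this
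path is one of them. Both conditions have the required form.
\end{proof}

\begin{lemma}\label{lem:count}
One can compute an automaton $\cN$ over $\Gamma$, satisfying the
hypotheses of Theorem~\ref{theo:ws}, that has exactly $\ind(\pi)$
accepting runs on each path $\pi$. Moreover, if $\ind(\cS)$ is infinite,
then there are left words $\mu,\nu$, and left words $x,y,z$ over a common
path, such that for every $n$ the words
\[
\mu\,x^j\,y\,z^{n-j}\,\nu\qquad(0\le j\le n)
\]
are pairwise inequivalent.
\end{lemma}
\begin{proof}
Take a deterministic automaton for the set of leaders. Refine it so that
its state records the last letter read, and delete the states that occur
in no accepting run. There is then at most one transition from any state
to any state. Obtain $\cN$ by replacing each letter by the step under it.
No two transitions are merged by this operation, so the accepting runs of
$\cN$ on $\pi$ correspond bijectively to the leaders over $\pi$.

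Suppose that the index is infinite, and take $s$, $s'$ and $v$ as in
Theorem~\ref{theo:ws}. Let $x$, $y$ and $z$ be the left words over $v$
that label the runs from $s$ to $s$, from $s$ to $s'$ and from $s'$ to
$s'$. Let $\mu$ lead from the initial state to $s$, and let $\nu$ lead
from $s'$ to an accepting state. For a fixed $n$, the displayed words are
leaders over the same path. If $i<j$, then after $\mu$ and $i+1$ blocks
the deterministic automaton is in the state $s'$ on the $i$-th word and
in the state $s$ on the $j$-th word. The words are thus distinct leaders,
and so they are inequivalent.
\end{proof}

\section{Constructing the Frontier Check}

In this section $\cA$ is a reduced deterministic bottom-up automaton,
and we work in $\cS_\cA$. We first describe the left words associated
with the gaps before and after a leaf.

\begin{definition}\label{def:inout}
Let $\lambda$ be a left word and let $c\in\Sigma_0$.

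The word $\bef(\lambda)$ is obtained by deleting from $\lambda$ its
longest suffix of letters over first steps. We let
$\inn(\lambda)=\name(\bef(\lambda))$.

Now write $\lambda=\lambda_1\lambda_2$, where $\lambda_2$ is the longest
suffix of letters over last steps. Let $\rho_2$ be the only right word
over the path of $\lambda_2$, and let
$q=\ctx{\lambda_2}{\rho_2}(\val(c))$.
\begin{itemize}
\item If $\lambda_1$ is empty, then $\out_c(\lambda)$ is $1$ if $q\in F$
and $2$ otherwise.
\item If $\lambda_1=\lambda_0\,(a,i;\,q_1,\dots,q_{i-1})$, then
$i<\ar(a)$. We let
\[
\aft_c(\lambda)=\lambda_0\,(a,i+1;\,q_1,\dots,q_{i-1},q)
\]
and $\out_c(\lambda)=\name(\aft_c(\lambda))$.
\end{itemize}
\end{definition}

The case that applies, and the paths under $\bef(\lambda)$ and
$\aft_c(\lambda)$, depend only on the path under $\lambda$. The next
three lemmas show that the numbers $\inn$ and $\out$ fit together along
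the frontier, that the second is a function of the first, and that this
function depends regularly on the path.

\begin{lemma}\label{lem:chain}
Let $t$ have the leaves $u_1,\dots,u_m$, with labels $c_1,\dots,c_m$.
Then:
\begin{enumerate}
\item $\inn(\lw(u_1))=1$;
\item $\out_{c_j}(\lw(u_j))=\inn(\lw(u_{j+1}))$ for $1\le j<m$;
\item $\out_{c_m}(\lw(u_m))=1$ iff $t\in L(\cA)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path of $u_1$ consists of first steps, so $\bef(\lw(u_1))$ is empty.
The path of $u_m$ consists of last steps, so for this leaf the state $q$
of Definition~\ref{def:inout} is $\val(t)$. This proves the first and the
third claim.

For the second, consider the lowest common ancestor of $u_j$ and
$u_{j+1}$, and let $a$ be its label. For some $i$, the leaf $u_j$ is the
rightmost leaf below its $i$-th child $v$, and $u_{j+1}$ is the leftmost
leaf below its $(i+1)$-th child $v'$. The path from $v$ to $u_j$ consists
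of last steps, and $(a,i)$ is not a last step. Hence the state $q$ for
$u_j$ is the value of the subtree at $v$, and
$\aft_{c_j}(\lw(u_j))=\lw(v')$. The path from $v'$ to $u_{j+1}$ consists
of first steps, and $(a,i+1)$ is not a first step. Hence
$\bef(\lw(u_{j+1}))=\lw(v')$ as well.
\end{proof}

\begin{lemma}\label{lem:function}
If $\lambda$ and $\lambda'$ lie over the same path and
$\inn(\lambda)=\inn(\lambda')$, then
$\out_c(\lambda)=\out_c(\lambda')$ for every $c\in\Sigma_0$.
\end{lemma}
\begin{proof}
The words $\bef(\lambda)$ and $\bef(\lambda')$ lie over the same path and
have the same name, so they are equivalent. The two deleted suffixes are
equal, because there is only one left letter over a first step. By
Proposition~\ref{prop:append}, $\lambda\sim\lambda'$.

We use the notation of Definition~\ref{def:inout}. In its first case, the
claim follows by applying $\lambda\sim\lambda'$ to $\rho_2$ and
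$\val(c)$. In its second case, let $k=\ar(a)$, let $p\in Q$, and let
\[
\rho'=\rho_0\,(a,i+1;\,q_{i+2},\dots,q_k)
\]
be any right word over the path of $\aft_c(\lambda)$. The right word
\[
\rho=\rho_0\,(a,i;\,p,q_{i+2},\dots,q_k)\,\rho_2
\]
lies over the path of $\lambda$, and
\begin{align*}
\ctx{\aft_c(\lambda)}{\rho'}(p)
&=\ctx{\lambda_0}{\rho_0}
  \bigl(\delta_a(q_1,\dots,q_{i-1},q,p,q_{i+2},\dots,q_k)\bigr)\\
&=\ctx{\lambda}{\rho}(\val(c)).
\end{align*}
The same equality holds for $\lambda'$, with the same word $\rho$. Since
$\lambda\sim\lambda'$, we obtain
$\aft_c(\lambda)\sim\aft_c(\lambda')$.
\end{proof}

\begin{lemma}\label{lem:regular}
For all $j,j'\ge1$ and $c\in\Sigma_0$, the set
\[
\Pi(j,c,j')=\{\pi\mid \inn(\lambda)=j\text{ and }\out_c(\lambda)=j'
\text{ for some $\lambda$ over $\pi$}\}
\]
is effectively regular.
\end{lemma}
\begin{proof}
By closure under intersection and projection, it is enough to show that
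each of the two conditions defines an effectively regular set of left
words. We rely on Lemma~\ref{lem:names}.

Let $I$ be the set of left letters over first steps. The words with
$\inn(\lambda)=j$ form the set $N_j'I^*$, where $N_j'$ consists of the
words of $N_j$ that do not end with a letter of $I$.

For $q\in Q$, let $W_q$ be the set of left words $\lambda_2$ over last
steps such that $\ctx{\lambda_2}{\rho_2}(\val(c))=q$, where $\rho_2$ is
the only right word over the same path. This set is regular, as an
automaton can compute $\ctx{\lambda_2}{\rho_2}$. The words with
$\out_c(\lambda)=j'$ form the union of the following sets:
\begin{itemize}
\item the sets $W_q$ with $q\in F$ if $j'=1$, and those with $q\notin F$
if $j'=2$;
\item the sets $\{\lambda_0\mid\lambda_0l'\in N_{j'}\}\,l\,W_q$, for all
$q\in Q$ and all left letters $l=(a,i;\,q_1,\dots,q_{i-1})$ with
$i<\ar(a)$, where $l'=(a,i+1;\,q_1,\dots,q_{i-1},q)$.
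\end{itemize}
This is a finite union of regular sets.
\end{proof}

\begin{theorem}[Characterization]\label{theo:char}
The language $L(\cA)$ belongs to $\FC$ iff $\ind(\cS_\cA)$ is finite. In
that case one can compute an FC-automaton for $L(\cA)$ whose checker has
$b=\max(2,\ind(\cS_\cA))$ states. Unless $L(\cA)$ is $\emptyset$ or
$T_\Sigma$, no FC-automaton for this language has a smaller checker.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:lower}. The same lemma gives
the minimality claim, since a checker with one state accepts all words or
none.

Assume that the index is finite. It is the least $j$ such that $N_{j+1}$
is empty, so $b$ can be computed. By Lemma~\ref{lem:regular} and a
product construction, we obtain $(S,s_0,\tau)$ such that the state
$\tau(s_0,\pi)$ determines which of the sets $\Pi(j,c,j')$ with
$j,j'\le b$ contain $\pi$. We keep only the reachable states.

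The checker has the states $1,\dots,b$. The state $1$ is initial and is
the only accepting state. On a letter $(s,c)$, the checker moves from $j$
to $j'$ if the paths leading to $s$ belong to $\Pi(j,c,j')$. By
Lemma~\ref{lem:function} there is at most one such $j'$. If there is none,
the transition is chosen arbitrarily.

For a leaf $u$ with the label $c$, the word $\lw(u)$ shows that the letter
contributed by $u$ takes the checker from $\inn(\lw(u))$ to
$\out_c(\lw(u))$. By Lemma~\ref{lem:chain} and induction on $j$, the
checker is therefore in the state $\out_{c_j}(\lw(u_j))$ after reading $j$
letters of $\fr(t)$. By the same lemma, it ends in the state $1$ iff
$t\in L(\cA)$.
\end{proof}

\section{The Decision Procedure}

Theorem~\ref{theo:char}, Lemma~\ref{lem:count} and Theorem~\ref{theo:ws}
already show that membership in $\FC$ is decidable. The automaton for
the leaders is large, though. We now give a test that avoids constructing
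it. It applies to every split system $\cS$, and follows two left words
simultaneously.

\begin{definition}
Let $\alpha,\beta$ be left words over a path $\pi$. We write
$(p,p')\go{\alpha}{\beta}(q,q')$ if there is a right word $\rho$ over
$\pi$ such that $\ctx{\alpha}{\rho}(p)=q$ and
$\ctx{\beta}{\rho}(p')=q'$.

A pair $P\in Q^2$ is \emph{diagonal} if its components are equal, and
\emph{discordant} if exactly one of them is in $F$. It is
\emph{distinguishable} if $P\go{\mu}{\mu}P'$ for some left word $\mu$ and
some discordant pair $P'$.
\end{definition}

\begin{proposition}\label{prop:arrows}
The following properties hold.
\begin{enumerate}
\item Two left words $\lambda,\lambda'$ over the same path are
inequivalent iff $P\go{\lambda}{\lambda'}P'$ for a diagonal pair $P$ and a
discordant pair $P'$.
\item If $P$ is diagonal and $P\go{\alpha}{\alpha}P'$, then $P'$ is
diagonal.
\item If $\alpha_i$ and $\beta_i$ lie over the same path for $i=1,2$, then
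$P\go{\alpha_1\alpha_2}{\beta_1\beta_2}P''$ iff
$P\go{\alpha_2}{\beta_2}P'\go{\alpha_1}{\beta_1}P''$ for some $P'$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two claims are immediate from the definitions. The third holds
because the right words over $\pi_1\pi_2$ are exactly the concatenations
of a right word over $\pi_1$ and a right word over $\pi_2$.
\end{proof}

Note the order in the last claim: paths are written from the root
downwards, whereas values travel upwards.

\begin{definition}\label{def:ladder}
A \emph{ladder} consists of left words $x,y,z$ over a common path, a
diagonal pair $P_0$, a pair $P_1$ and a distinguishable pair $P_2$, such
that
\[
P_0\go{z}{z}P_0,\quad P_0\go{z}{y}P_1,\quad P_1\go{z}{x}P_1,\quad
P_1\go{y}{x}P_2,\quad P_2\go{x}{x}P_2.
\]
\end{definition}

\begin{example}
The system of $\Lpair$ in Example~\ref{ex:index} has a ladder over the path
$(h,2)$, with $x=z=0$, $y=1$, $P_0=(0,0)$ and $P_1=P_2=(0,\top)$. The
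second arrow uses the right letter $1$, and the other four use $0$.
\end{example}

The procedure takes a deterministic bottom-up automaton and reduces it.
It then answers that the language is in $\FC$ iff the resulting split
system has no ladder.

\begin{lemma}\label{lem:poly}
The existence of a ladder can be tested in time polynomial in the size
of $\cS$.
\end{lemma}
\begin{proof}
The arrows for single letters are computed by trying all right letters.
By Proposition~\ref{prop:arrows}, the distinguishable pairs are then found
by a reachability test in $Q^2$.

Consider the graph with the vertex set $(Q^2)^5$ that has an edge from
$(A_1,\dots,A_5)$ to $(B_1,\dots,B_5)$ whenever there are left letters
$x,y,z$ over a common step such that
\[
A_1\go{z}{z}B_1,\quad A_2\go{z}{y}B_2,\quad A_3\go{z}{x}B_3,\quad
A_4\go{y}{x}B_4,\quad A_5\go{x}{x}B_5.
\]
This graph is computable in polynomial time. By
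Proposition~\ref{prop:arrows}, the five arrows of
Definition~\ref{def:ladder} hold for some words $x,y,z$ iff
$(P_0,P_1,P_1,P_2,P_2)$ is reachable from $(P_0,P_0,P_1,P_1,P_2)$. We
test this for all admissible choices of $P_0$, $P_1$ and $P_2$.
\end{proof}

\section{Correctness and Complexity Results}

\subsection{Soundness and Completeness}

We show that ladders are exactly the obstructions to a finite index.

\begin{lemma}\label{lem:sound}
If $\cS$ has a ladder, then $\ind(\cS)$ is infinite.
\end{lemma}
\begin{proof}
Let $\mu$ witness that $P_2$ is distinguishable. For $0\le j\le n$, let
$\lambda_j=\mu\,x^j\,y\,z^{n-j}$. These words lie over the same path. Fix
$i<j$, and align the blocks of $\lambda_i$ with those of $\lambda_j$. From
right to left, we meet:
\begin{itemize}
\item $n-j$ pairs of blocks $(z,z)$ and one pair $(z,y)$, which lead from
$P_0$ to $P_1$;
\item $j-i-1$ pairs $(z,x)$ and one pair $(y,x)$, which lead from $P_1$ to
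$P_2$;
\item $i$ pairs $(x,x)$ and the pair $(\mu,\mu)$, which lead from $P_2$ to
a discordant pair.
\end{itemize}
By Proposition~\ref{prop:arrows}, $\lambda_i\not\sim\lambda_j$. The index
is thus at least $n+1$, for every $n$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\ind(\cS)$ is infinite, then $\cS$ has a ladder.
\end{lemma}
\begin{proof}
Take $\mu,x,y,z,\nu$ as in Lemma~\ref{lem:count}. The binary relations on
$Q^2$ form a finite monoid, so there is an $m\ge1$ such that the $m$-th
power of each of them is idempotent. Replace $x$, $y$ and $z$ by $x^m$,
$yz^{m-1}$ and $z^m$. The conclusion of Lemma~\ref{lem:count} still holds,
since the new word with the parameters $(n,j)$ is the old word with the
parameters $(mn+m-1,mj)$. We may thus assume that the relations
$\go{x}{x}$, $\go{z}{x}$ and $\go{z}{z}$ are idempotent.

We use the following fact about an idempotent relation $E$ on a finite
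set. If $(A,B)\in E$, then there is a $C$ such that $(A,C)$, $(C,C)$ and
$(C,B)$ are all in $E$. Indeed, there are arbitrarily long $E$-chains from
$A$ to $B$. In a long enough chain some inner element $C$ occurs twice,
and $E$ is transitive.

For $n=4$ and $j=1,3$, we get the inequivalent words
$\mu\,xyzzz\,\nu$ and $\mu\,xxxyz\,\nu$. By
Proposition~\ref{prop:arrows} there is a chain
\[
D\go{\nu}{\nu}A_0\go{z}{z}A_1\go{z}{y}A_2\go{z}{x}A_3
\go{y}{x}A_4\go{x}{x}A_5\go{\mu}{\mu}D',
\]
where $D$ is diagonal and $D'$ is discordant. Apply the above fact to the
three idempotent arrows. We obtain a pair $P_0$ between $A_0$ and $A_1$, a
pair $P_1$ between $A_2$ and $A_3$, and a pair $P_2$ between $A_4$ and
$A_5$, such that
\[
P_0\go{z}{z}P_0,\qquad P_1\go{z}{x}P_1,\qquad P_2\go{x}{x}P_2.
\]
The pair $P_0$ is diagonal because $D\go{z\nu}{z\nu}P_0$. The pair $P_2$ is
distinguishable because $P_2\go{\mu x}{\mu x}D'$. Moreover,
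\[
P_0\go{z}{z}A_1\go{z}{y}A_2\go{z}{x}P_1
\quad\text{and}\quad
P_1\go{z}{x}A_3\go{y}{x}A_4\go{x}{x}P_2.
\]
These two chains give $P_0\go{zzz}{xyz}P_1$ and $P_1\go{xyz}{xxx}P_2$.
Hence the words $xxx$, $xyz$, $zzz$ and the pairs $P_0,P_1,P_2$ form a
ladder.
\end{proof}

\subsection{Complexity}

\begin{theorem}[Membership]\label{theo:main}
It is decidable whether a regular tree language belongs to $\FC$. The
problem is $\PT$-complete if the language is given by a deterministic
bottom-up automaton, and $\EXPT$-complete if it is given by a
nondeterministic tree automaton.
\end{theorem}
\begin{proof}
The procedure is correct by Theorem~\ref{theo:char} and
Lemmas~\ref{lem:sound} and~\ref{lem:complete}. A symbol of arity $k$
contributes at most $k|Q|^k$ letters of each kind, so $\cS_\cA$ is
computable in polynomial time from the tables of $\cA$.
Lemma~\ref{lem:poly} gives the first upper bound, and the subset
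construction gives the second.

For the lower bounds, we reduce from the problem of testing whether a
regular language $U$ contains all trees. This problem is $\EXPT$-hard for
nondeterministic automata \cite{Sei90,TATA}. It is $\PT$-hard for
deterministic automata with symbols of arity at most $2$. Indeed, it is
$\PT$-complete to test whether an element $w$ is generated by a given set
under a binary operation given by its table \cite{JL76}. Such a table is
an automaton with one constant for each generator, and we let all states
other than $w$ be accepting.

Let $\Sigma$ extend the alphabet of $U$ by a new binary symbol $g$ and by
new symbols $h,0,1$ as in Example~\ref{ex:lang}. Add to $U$ all trees that
contain a new symbol; this does not change the answer. Define $\Lpair$ as
before, now over $\Sigma$, and let
\[
L_U=\{g(t_1,t_2)\mid t_1\in U\text{ or }t_2\in\Lpair\}.
\]
In both cases, an automaton for $L_U$ of the same kind as the given one is
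computable in logarithmic space.

If $U=T_\Sigma$, then $L_U$ is the set of trees with the root label $g$,
which belongs to $\FC$. Otherwise fix $t_1\notin U$, and take a reduced
deterministic automaton for $L_U$. Consider the left words over
$(g,2)(h,2)^n$ that carry the value of $t_1$, followed by the values of
$n$ leaves labeled by $0$ or $1$. As in Example~\ref{ex:index}, these $2^n$
words are pairwise inequivalent. By Lemma~\ref{lem:lower},
$L_U\notin\FC$.
\end{proof}

\section{Streaming Validation}\label{sect:xml}

We now consider ordered unranked trees over a finite alphabet $\Sigma$. A
\emph{forest} is a finite sequence of trees. The word $\xml(t)$ lists the
opening and closing tags of $t$:
\[
\xml(a(t_1,\dots,t_k))=a\,\xml(t_1)\cdots\xml(t_k)\,\bar a.
\]
Forests are encoded by concatenation. In this section, the path of a node
is the word in $\Sigma^+$ formed by the labels from the root down to that
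node, both included. The \emph{depth} of a tree or a forest is the largest
length of a path in it.

\begin{definition}
A \emph{typing} is a complete deterministic finite automaton $\theta$ over
$\Sigma$. The word $\xml_\theta(t)$ is obtained from $\xml(t)$ by
decorating both tags of each node with the state that $\theta$ reaches on
the path of this node. A language $L$ is \emph{ancestor-streamable} if
there are a typing $\theta$ and a regular word language $K$ such that,
for all trees $t$, we have $t\in L$ iff $\xml_\theta(t)\in K$.
\end{definition}

If the typing is required to have a single state, this is the notion of
streamability that is undecidable by \cite{Bed26}.

We present a regular language $L$ of unranked trees by a finite monoid
$H$, functions $\delta_a:H\to H$ for $a\in\Sigma$, and a set
$F\subseteq H$. The value of a forest is the product of the values of its
trees. A tree with the root label $a$ has the value $\delta_a(q)$, where
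$q$ is the value of the forest of its children. The language $L$ consists
of the trees with a value in $F$. Such a presentation can be computed from
any of the usual automata \cite{BW08}, and we may assume that every
$q\in H$ is the value of some forest $\phi_q$.

The associated split system $\cS_H$ has $Q=H$ and $\Gamma=\Sigma$. Its
left and right letters over $a$ are the pairs in $\{a\}\times H$, and
\[
\ctx{(a,l)}{(a,r)}(q)=\delta_a(l\,q\,r).
\]

\begin{theorem}\label{theo:xml}
The language $L$ is ancestor-streamable iff $\ind(\cS_H)$ is finite. This
can be decided in time polynomial in $|H|$ and $|\Sigma|$.
\end{theorem}
\begin{proof}
The second claim follows from the first by Lemmas~\ref{lem:poly},
\ref{lem:sound} and~\ref{lem:complete}.

Assume that $L$ is ancestor-streamable. Let
$\lambda=(a_1,l_1)\cdots(a_m,l_m)$ and $\rho=(a_1,r_1)\cdots(a_m,r_m)$,
with $m\ge1$, and let $q\in H$. The concatenation of the two words
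\begin{gather*}
a_1\,\xml(\phi_{l_1})\cdots a_m\,\xml(\phi_{l_m}),\\
\xml(\phi_q)\,\xml(\phi_{r_m})\,\bar a_m\cdots\xml(\phi_{r_1})\,\bar a_1
\end{gather*}
encodes a tree of value $\ctx{\lambda}{\rho}(q)$. The first word and its
decoration depend only on $\lambda$. The second word and its decoration
depend only on $\rho$ and $q$. As in Lemma~\ref{lem:lower}, the index is
therefore at most the number of states of a deterministic automaton for
$K$.

Conversely, assume that the index is finite. To each proper prefix of
$\xml(t)$ we associate a left word. It lists the labels of the nodes that
are open, each paired with the value of the forest of its children that
are already closed. Let $1_H$ be the unit of $H$. The next tag has one of
three effects.
\begin{enumerate}
\item An opening tag $b$ replaces $\lambda$ by $\lambda\,(b,1_H)$.
\item A closing tag below the root replaces $\lambda_0(a,l)(b,l')$ by
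$\lambda_0(a,l\,\delta_b(l'))$.
\item The closing tag of the root replaces $(b,l')$ by the answer, which
is positive iff $\delta_b(l')\in F$. We give the name $1$ to the positive
answer and the name $2$ to the negative one.
\end{enumerate}
Each operation maps equivalent words to results with the same name. For
the first, this is Proposition~\ref{prop:append}. For the other two, it
follows from the identities
\begin{align*}
\ctx{\lambda_0(a,l\,\delta_b(l'))}{\rho_0(a,r)}(q)
 &=\ctx{\lambda_0(a,l)(b,l')}{\rho_0(a,qr)(b,1_H)}(1_H),\\
\delta_b(l')&=\ctx{(b,l')}{(b,1_H)}(1_H).
\end{align*}
Thus the new name is determined by the old name, the tag, and the path of
the node to which the tag belongs.

Fix an operation and two names $j,j'$. The operation reads and rewrites at
most the last two letters of a left word. Hence the left words whose name
it changes from $j$ to $j'$ form a regular set, obtained from $N_j$ and
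$N_{j'}$ by quotients, concatenations with letters, and Boolean
operations. By projection, the set of paths of the nodes at which this
change of name takes place is regular. (For an opening tag, its label is
appended to the projected word.) Let $\theta$ be the product of automata
for these finitely many sets. A finite automaton can then maintain the
current name while reading $\xml_\theta(t)$. It starts with the name $1$,
and accepts iff it ends with the name $1$.
\end{proof}

The proof also measures the memory needed when the index is infinite. A
\emph{validator with stack access} for $L$ is a deterministic automaton,
possibly infinite, that reads each tag together with the entire path of
its node and accepts exactly the trees of $L$. This path is what a parser
keeps on its stack in order to match tags. The \emph{memory} of the
validator at depth $n$ is the binary logarithm of the number of states
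that it visits on trees of depth at most $n$.

\begin{corollary}\label{cor:memory}
For every regular language $L$ of unranked trees, the optimal memory of a
validator with stack access is $O(1)$, or $k\log_2n+O(1)$ for an integer
$k\ge1$, or $\Theta(n)$. One can compute which case holds, and the value
of $k$. The first case holds iff $L$ is ancestor-streamable.
\end{corollary}
\begin{proof}
Let $d(n)$ be the maximum of $\ind(\pi)$ over the paths of length at most
$n$. The validator that maintains the current name visits at most
$\max(2,d(n))$ states at depth $n$. Conversely, let $e$ bound the depths of
the forests $\phi_q$. The first part of the preceding proof remains valid
when the tags are decorated with entire paths. It shows that every
validator visits at least $d(n)$ states at depth $n+e$. The growth of $d$
is given by Lemma~\ref{lem:count} and Theorem~\ref{theo:ws}, and the last
claim follows from Theorem~\ref{theo:xml}.
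\end{proof}

\section{Separation}

A language \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is
disjoint from $L_2$. Membership is the special case of separation in which
$L_2$ is the complement of $L_1$. We show that Theorem~\ref{theo:main} does
not extend to the general case.

\begin{theorem}\label{theo:sep}
It is undecidable whether two given regular tree languages are separated
by some language in $\FC$.
\end{theorem}
\begin{proof}
It is undecidable whether the languages of two context-free grammars
$G_1,G_2$ are separated by a regular word language \cite{SW76,Hun82}. By
appending a letter to all words, we may assume that neither language
contains the empty word and that the grammars are in Chomsky normal form.
Let $A$ be their terminal alphabet.

We use trees with a binary symbol $f$, the constants in $A$, and a further
constant $\bot$. The \emph{yield} of a tree is the word formed by its
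leaves in $A$. A tree or a context is \emph{blank} if it has no such leaf.
If $t$ is not blank, $\red(t)$ is obtained by repeatedly replacing
$f(t',t'')$ and $f(t'',t')$ by $t'$ when $t''$ is blank. We view a
derivation tree of $G_i$ as a tree over $\{f\}\cup A$, by writing $f$ for
each binary rule and $a$ for each rule that produces the letter $a$. Let
$T_i$ be the set of nonblank trees $t$ such that $\red(t)$ is a derivation
tree of $G_i$. This language is effectively regular: a bottom-up automaton
records whether $t$ is blank and, if it is not, which nonterminals have
$\red(t)$ as a derivation tree.

If a regular language $K$ separates $L(G_1)$ from $L(G_2)$, then the set of
trees with a yield in $K$ belongs to $\FC$ and separates $T_1$ from $T_2$.

Conversely, suppose that an FC-automaton $(S,s_0,\tau,\cC)$ separates $T_1$
from $T_2$. We identify frontier words with their images in the transition
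monoid $M$ of $\cC$. Choose a state $s$ that is reachable from $s_0$, and
that can be reached again from every state reachable from $s$. Every path
leads to the hole of some blank context. Call a blank context $C[\Box]$ a
\emph{loop} if its hole receives the state $s$ when its root does. The
\emph{type} of a loop is the pair $(l,r)\in M^2$ formed by its frontiers on
the left and on the right of the hole, in the run that starts from $s$.
Nesting of loops makes the types into a finite monoid $N$, with the product
$(l,r)(l',r')=(ll',r'r)$.

Choose a loop $E$ whose type $e=(\alpha,\gamma)$ is an idempotent of the
minimal ideal of $N$. Then $eNe$ is a finite group with the unit $e$, as in
every finite monoid. For $i=1,2$, let $C_i$ be a blank context that leads
from $\tau(s,(f,i))$ to $s$, and let
\[
D[X,Y]=E\bigl[f(C_1[E[X]],\,C_2[E[Y]])\bigr].
\]
The contexts $D_1=D[\Box,\bot]$ and $D_2=D[\bot,\Box]$ are loops with types
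in $eNe$. Hence, for some $m\ge1$, the $m$-fold nestings $D_1^m$ and
$D_2^m$ both have the type $e$. Let
\[
\Delta[X,Y]=D\bigl[D_1^{m-1}[X],\,D_2^{m-1}[Y]\bigr].
\]
If the root of $\Delta$ receives the state $s$, so do both holes. The
frontier on the left of $X$ is that on the left of the hole of $D_1^m$,
namely $\alpha$. In the same way, the frontier on the right of $Y$ is
$\gamma$. Each hole lies directly in a copy of $E$, so the frontier $\beta$
between the holes belongs to $\gamma M\alpha$. Since $\alpha$ and $\gamma$
are idempotent, we get $\gamma\beta\alpha=\beta$.

For a tree $t$ over $\{f\}\cup A$, let $\hat t$ be obtained by replacing
every $f$ by $\Delta$ and every leaf $a$ by $E[a]$. Let $m_a\in M$ be the
image of the letter $(s,a)$. If $t$ has the yield $a_1\cdots a_n$, then the
frontier of $\hat t$ in the run from $s$ is
\[
\alpha\,m_{a_1}\,\beta\,m_{a_2}\,\beta\cdots\beta\,m_{a_n}\,\gamma.
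\]
This is clear for a leaf, and the induction step is the identity
\[
\alpha\,(\alpha w\gamma)\,\beta\,(\alpha w'\gamma)\,\gamma
=\alpha\,w\beta w'\,\gamma\qquad(w,w'\in M).
\]

Finally, let $C_0$ be a blank context that leads from $s_0$ to $s$. By the
above formula, there is a regular language $K\subseteq A^+$ such that
$C_0[\hat t\,]$ is accepted iff the yield of $t$ is in $K$. Since
$\red(C_0[\hat t\,])=t$, this tree belongs to $T_i$ whenever $t$ is a
derivation tree of $G_i$. Therefore $K$ separates $L(G_1)$ from $L(G_2)$.
\end{proof}

\section{Discussion}

The decision procedure depends on two features of the problem. First, the
information about the path may be chosen to suit the language, so that it
can tell the checker how to update the names. If this information is fixed
in advance, as it is for plain XML tags, the problem can be undecidable
\cite{Bed26}. Second, the language prescribes an answer for every tree, so
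that left words are compared by an equivalence relation.
Theorem~\ref{theo:sep} shows that this feature cannot be dropped either.

Although membership is tested in polynomial time, the construction in
Theorem~\ref{theo:char} uses several subset constructions. The checker that
it produces is minimal, but we do not know how large the checker can be in
terms of the bottom-up automaton, nor how many top-down states are needed.
It would also be interesting to decide membership when the checker is
restricted, for instance to be counter-free. In that case the order in
which the classes are numbered matters, since an unsuitable numbering may
introduce permutations that the language does not require.

\end{document}
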